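\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}(\R^2\setminus D)}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that the stress between two imperfectly bonded disks is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fukushima, Ji, Kang and Li proved that imperfect bonding keeps the stress between two conducting disks of equal radii bounded, however close the disks are, when a uniform field is applied along the line of centers. We give a short proof of their theorem by the maximum principle. It shows that the disks perturb a unit field by at most $5|1-r/\gamma|$ at every point and for every distance, where $r$ is the radius and $\gamma$ is the bonding parameter. The same bound holds for the dual problem with insulating disks.
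\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof that imperfect bonding prevents the concentration of stress between two nearly touching disks in a symmetric field. By stress we mean the gradient of the potential. A bonding is imperfect when either the potential or the flux jumps across the interface. Such interfaces are limits of thin coatings \cite{BM}, and for this reason they serve as models of cell membranes.

To formulate the problem, let $D_1$ and $D_2$ be the open disks of radius $r$ centered at $(-r-\epsilon/2,0)$ and $(r+\epsilon/2,0)$, so that $\epsilon>0$ is their distance. Put $D=D_1\cup D_2$ and $E=\R^2\setminus\overline D$. Let $\nu=(\nu_1,\nu_2)$ be the unit normal on $\p D$ pointing into $E$, and let $\tau$ be the counterclockwise unit tangent. For conducting disks with interfaces of low conductivity type and bonding parameter $\gamma>0$, the potential solves
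\begin{equation}\label{LC}\tag{LC-C}
\begin{cases}
\Delta u=0 & \text{in } E,\\
u-\gamma\p_\nu u=\text{const.} & \text{on } \p D_j\ (j=1,2),\\
\int_{\p D_j}\p_\nu u\df\sigma=0 & j=1,2,\\
u-h=O(|x|^{-1}) & \text{as } |x|\to\infty.
\end{cases}
\end{equation}
Here $h$ is the applied potential, and the two constants are among the unknowns. For insulating disks with interfaces of high conductivity type and bonding parameter $\alpha>0$, it solves
\begin{equation}\label{HC}\tag{HC-I}
\begin{cases}
\Delta u=0 & \text{in } E,\\
-\p_\nu u=\alpha\p_\tau^2u & \text{on } \p D,\\
u-h=O(|x|^{-1}) & \text{as } |x|\to\infty.
\end{cases}
\end{equation}
Solutions are sought in $\Hloc$, the space of functions belonging to $H^1(E\cap O)$ for every open disk $O\supset\overline D$. A harmonic function in this space has a trace in $H^{1/2}(\p D)$ and a normal derivative in $H^{-1/2}(\p D)$, and the boundary conditions are understood in the sense of distributions.

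When the bonding is perfect ($\gamma=0$ or $\alpha=0$), the gradient can be as large as $\epsilon^{-1/2}$ \cite{AKL,Yun}. Fukushima, Ji, Kang and Li \cite{FJKL} discovered that it stays bounded for positive parameters, with $h=x_1$ in \eqref{LC} and $h=x_2$ in \eqref{HC}. They map $E$ to an annulus, derive a discrete Schr\"odinger equation for the Fourier coefficients of the solution, and estimate these coefficients together with their first and second differences. Dong, Yang and Zhu \cite[Corollary 1.2]{DYZ1} found another approach, which covers odd solutions for general symmetric inclusions in bounded domains of any dimension. It rests on an anisotropic gradient estimate, obtained by flattening the gap with a map preserving the normals and extending the solution by reflections. The method has since been carried over to finite conductivities \cite{DYZ2}. The sharp dependence on small $\gamma$ was determined by Dong, Li and Zhao \cite{DLZ}.

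We prove the two main theorems of \cite{FJKL} in the following explicit form.

\begin{theo}\label{mainLC}
Let $h=x_1$. For all $r,\epsilon,\gamma>0$, the problem \eqref{LC} has exactly one solution $u\in\Hloc$, and
\begin{equation}\label{main}
\|\nabla(u-h)\|_{L^\infty(E)}\le 5\left|1-\frac r\gamma\right|.
\end{equation}
In particular, this norm is at most $5\max\{1,r/\gamma_0\}$ for all $\gamma\ge\gamma_0>0$ and all $\epsilon>0$.
\end{theo}

\begin{theo}\label{mainHC}
Let $h=x_2$. For all $r,\epsilon,\alpha>0$, the problem \eqref{HC} has exactly one solution $u\in\Hloc$, and
\[
\|\nabla(u-h)\|_{L^\infty(E)}\le 5\left|1-\frac r\alpha\right|.
\]
In particular, this norm is at most $5\max\{1,r/\alpha_0\}$ for all $\alpha\ge\alpha_0>0$ and all $\epsilon>0$.
\end{theo}

Theorem \ref{mainLC} is proved in Section \ref{secLC}. The estimate comes from three applications of one maximum principle in a half-plane with a disk removed. They bound, in turn, the normal derivative on the circle, the normal derivative on the line midway between the disks, and the tangential derivative on the circle. The gap needs no separate treatment. Theorem \ref{mainHC} is deduced in Section \ref{secHC} by passing to harmonic conjugates.

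Several ingredients come from earlier work. The uniqueness argument, the use of oddness and the duality are those of \cite{FJKL}. The variational formulation and case (b) of Lemma \ref{MP} are exterior versions of \cite[Lemmas 2.2 and 2.1]{DYZ1}. The idea of applying the maximum principle to the angular derivative about the center of one disk, so as to reduce a gradient bound to the midline, appears in the work of Li and Weinkove \cite{LW} on perfectly bonded disks of finite conductivity. What we add is that, for \eqref{LC}, the bound on the midline follows from comparison with a dipole and a Green function.

\section{Proof of Theorem \ref{mainLC}}\label{secLC}

Replacing $u(x)$ by $u(rx)/r$ changes $(r,\epsilon,\gamma)$ to $(1,\epsilon/r,\gamma/r)$ and preserves both sides of \eqref{main}. So we assume $r=1$. The centers are then $(\pm c,0)$ with $c=1+\epsilon/2>1$. We write $z=x_1+\iu x_2$.

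On each circle $\p D_j$, let $\avg f$ denote the mean of $f$ over that circle, and set
\[
Bf:=f-\avg f-\gamma\p_\nu f .
\]
On $\p D$ we have $x_1=\pm c+\nu_1$, $\p_\nu x_1=\nu_1$ and $\avg{\nu_1}=0$. Hence $u=x_1+w$ solves \eqref{LC} if and only if
\begin{equation}\label{W}
\Delta w=0\ \text{ in }E,\qquad Bw=(\gamma-1)\nu_1\ \text{ on }\p D,\qquad w=O(|x|^{-1}).
\end{equation}
(The flux conditions are recovered by averaging the boundary condition.) By the interior gradient estimate, a harmonic function which is $O(|x|^{-1})$ has gradient $O(|x|^{-2})$.

We begin with uniqueness. Define
\[
a(f,g):=\gamma\int_E\nabla f\cdot\nabla g\df x+\int_{\p D}(f-\avg f)(g-\avg g)\df\sigma .
\]
If $f$ is the difference of two solutions of \eqref{W}, then Green's formula has no contribution from infinity and gives $a(f,f)=\int_{\p D}fBf\df\sigma=0$. So $f$ is constant, and hence zero.

\subsection{Existence of the solution}\label{existence}

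The functions $f\in\Hloc$ with $\nabla f\in L^2(E)$, taken modulo constants, form a Hilbert space with norm $\|\nabla f\|_{L^2(E)}$. By the trace and Poincar\'e inequalities on $E\cap O$, the form $a$ is an equivalent inner product on this space, and $g\mapsto\int_{\p D}\nu_1g\df\sigma$ is a bounded linear functional. The Riesz theorem provides $w$ such that
\[
a(w,g)=(\gamma-1)\int_{\p D}\nu_1g\df\sigma\quad\text{for all }g .
\]
This is the weak form of the first two conditions in \eqref{W}. The holomorphic function $\p_1w-\iu\p_2w$ is square integrable near infinity, so its Laurent series there contains only powers $z^n$ with $n\le-2$. Thus $w=O(|x|^{-1})$ after a constant is subtracted, and $w$ solves \eqref{W}.

Moreover, $w$ is smooth up to $\p D$. Indeed, a harmonic function in $\Hloc$ whose normal derivative lies in $H^{k-1/2}(\p D)$, for an integer $k\ge1$, is of class $H^{k+1}$ up to $\p D$ \cite[Theorem 4.18]{McLean}. The boundary condition lets us apply this for $k=1,2,\dots$ in succession. None of the constants involved in this subsection is used later.

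Finally, $-w(-x_1,x_2)$ also solves \eqref{W}. By uniqueness, $w$ is odd in $x_1$.

\subsection{A maximum principle}

Let
\[
\Omega:=\{x_1>0\}\setminus\overline{D_2},\qquad L:=\{x_1=0\},\qquad S:=\p D_2,
\]
so that $\p\Omega=L\cup S$ and $w=0$ on $L$.

\begin{lemm}\label{MP}
Let $f\in C^1(\overline\Omega)$ be harmonic in $\Omega$ and tend to $0$ at infinity. Suppose that
\[
\text{{\rm(a)} $\p_\nu f\ge0$ on $S$,}\qquad\text{or}\qquad\text{{\rm(b)} $Bf=0$ on $S$.}
\]
Then $f\le\sup_Lf$ in $\overline\Omega$. In case {\rm(b)} we also have $f\ge\inf_Lf$.
\end{lemm}

\begin{proof}
Since $L$ is unbounded, $\sup_Lf\ge0$. If $f$ exceeds $\sup_Lf$ somewhere, then $f$ is nonconstant and attains its maximum at a point of $S$. At that point $\p_\nu f<0$ by Hopf's lemma \cite[Section 6.4.2]{Evans}, because $\nu$ points into $\Omega$. This contradicts (a). It also contradicts (b), which gives $\gamma\p_\nu f=f-\avg f\ge0$ there. In case (b) the same argument applies to $-f$.
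\end{proof}

\subsection{Estimate of the gradient}

We use polar coordinates $z=c+\rho e^{\iu\theta}$ about the center of $D_2$. On $S$ we have $\rho=1$, $\p_\nu=\p_\rho$, $\p_\tau=\p_\theta$ and $\nu_1=\cos\theta$. Set
\[
\lambda:=\frac{\gamma-1}{\gamma+1},\qquad
M:=\left|1-\frac1\gamma\right|=|\lambda|+\frac{|\lambda|}\gamma,\qquad
p:=\frac{\lambda\cos\theta}\rho,\qquad v:=w-p .
\]
The dipole $p$ is the classical perturbation produced by the disk $D_2$ alone. It is harmonic, and $Bp=\lambda(1+\gamma)\cos\theta=Bw$ on $S$. Therefore
\begin{equation}\label{V}
Bv=0\quad\text{on }S.
\end{equation}

\begin{lemm}\label{normal}
On $S$ we have $|\p_\nu w|\le M$.
\end{lemm}

\begin{proof}
On $L$, the function $v=-p=\lambda c/(c^2+x_2^2)$ lies between $0$ and $\lambda$. By \eqref{V} and Lemma \ref{MP}(b), it does so throughout $\overline\Omega$. Hence $\gamma|\p_\nu v|=|v-\avg v|\le|\lambda|$ on $S$. Since $|\p_\nu p|\le|\lambda|$, the claim follows.
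\end{proof}

\begin{lemm}\label{midline}
On $L$ we have $|\p_1w|\le 4Mc/(c^2+x_2^2)$.
\end{lemm}

\begin{proof}
Let $G:=\ln|z+c|-\ln|z-c|$. This function is harmonic in $\Omega$, and it vanishes on $L$ and at infinity. On $S$,
\[
\p_\nu G=\Re q-1,\qquad\text{where } q:=\frac{z-c}{z+c}.
\]
There $|1-q|=2c|q|>|q|$, so $\Re q<1/2$ and $\p_\nu G<-1/2$. By Lemma \ref{normal}, both functions $\pm w-2MG$ fall under case (a) of Lemma \ref{MP}. They vanish on $L$, so $|w|\le2MG$ in $\Omega$. Dividing by $x_1$ and letting $x_1\to0$, we obtain
\[
|\p_1w|\le2M\p_1G=\frac{4Mc}{c^2+x_2^2}\quad\text{on }L.\qedhere
\]
\end{proof}

\begin{lemm}\label{tangential}
On $S$ we have $|\p_\tau w|\le4M$.
\end{lemm}

\begin{proof}
The operator $\p_\theta=(x_1-c)\p_2-x_2\p_1$ commutes with $\Delta$ and with $\p_\rho$, and $\avg{\p_\theta v}=0$ on $S$. Thus $\p_\theta v$ is harmonic, and differentiating \eqref{V} gives $B(\p_\theta v)=0$ on $S$. Also $\p_\theta v\to0$ at infinity, since $\nabla v=O(|x|^{-2})$. So Lemma \ref{MP}(b) applies to $\p_\theta v$.

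On $L$ we have $\p_2w=0$, and Lemma \ref{midline} gives
\[
|\p_\theta w|=|x_2\,\p_1w|\le\frac{4Mc|x_2|}{c^2+x_2^2}\le2M .
\]
Furthermore $|\p_\theta p|\le|\lambda|\le M$ in $\overline\Omega$. Hence $|\p_\theta v|\le3M$ on $L$, and therefore on $S$. Adding $\p_\theta p$ back completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainLC}]
Only \eqref{main} remains to be shown. By Lemmas \ref{normal} and \ref{tangential}, $|\nabla w|\le5M$ on $\p D_2$, and by oddness the same holds on $\p D_1$. Now $|\nabla w|$ is the modulus of the holomorphic function $\p_1w-\iu\p_2w$, which tends to $0$ at infinity. The maximum modulus principle gives $|\nabla w|\le5M$ in $E$.
\end{proof}

\section{Proof of Theorem \ref{mainHC}}\label{secHC}

Take $\gamma=\alpha$. Following \cite{FJKL}, we show that harmonic conjugation is a bijection between the solutions $u$ of \eqref{LC} with $h=x_1$ and the solutions $\tilde u$ of \eqref{HC} with $h=x_2$.

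A solution of either problem has zero flux through each circle. For \eqref{HC} this is seen by integrating the boundary condition. So, given a solution $u$ or $\tilde u$, we can define the other function, up to a constant, by requiring that $u+\iu\tilde u$ be holomorphic in $E$. Since $u+\iu\tilde u-z$ is holomorphic too,
\begin{equation}\label{equal}
|\nabla(u-x_1)|=|\nabla(\tilde u-x_2)|\quad\text{in }E .
\end{equation}
It follows that both functions belong to $\Hloc$ and that both sides of \eqref{equal} are $O(|x|^{-2})$. As in Section \ref{existence}, exactly one choice of the constant makes both $u-x_1$ and $\tilde u-x_2$ of order $O(|x|^{-1})$.

The Cauchy--Riemann equations $\p_\nu u=\p_\tau\tilde u$ and $\p_\tau u=-\p_\nu\tilde u$ hold on circles concentric with $\p D_j$ and slightly larger. In the limit they hold on $\p D_j$ in the sense of distributions. Consequently
\[
\p_\tau(u-\gamma\p_\nu u)=-\p_\nu\tilde u-\alpha\p_\tau^2\tilde u\quad\text{on }\p D .
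\]
The left side vanishes exactly when $u-\gamma\p_\nu u$ is constant on each circle. Thus $u$ solves \eqref{LC} if and only if $\tilde u$ solves \eqref{HC}. Existence, uniqueness and the estimate now follow from Theorem \ref{mainLC} and \eqref{equal}. \qed

\section*{Discussion}\addcontentsline{toc}{section}{\protect\numberline{}Discussion}

The proof displays the role of each hypothesis. Imperfect bonding turns a bound on the oscillation of the potential into a bound on the flux. Oddness makes the potential vanish on the midline, where it can be compared with a Green function. The circular shape makes the boundary condition commute with rotations. Oddness cannot simply be dropped: for $\gamma>r$ and a field perpendicular to the line of centers, blow-up is shown in \cite{DYZ1} for the problem in a bounded domain.

The bound \eqref{main} vanishes at $\gamma=r$, which recovers the known neutrality of such disks \cite{TR,FJKL}. We do not claim that its growth as $\gamma\to0$ is optimal. In bounded planar domains the sharp order for small parameters is $(\gamma+\epsilon)^{-1/2}$ \cite{DLZ}.

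\begin{thebibliography}{11}

\bibitem{AKL}
H.~Ammari, H.~Kang, and M.~Lim.
\newblock Gradient estimates for solutions to the conductivity problem.
\newblock {\em Math. Ann.}, 332(2):277--286, 2005.

\bibitem{BM}
Y.~Benveniste and T.~Miloh.
\newblock Neutral inhomogeneities in conduction phenomena.
\newblock {\em J. Mech. Phys. Solids}, 47(9):1873--1892, 1999.

\bibitem{DLZ}
H.~Dong, H.~Li, and Y.~Zhao.
\newblock Optimal gradient estimates for conductivity problems with imperfect low-conductivity interfaces.
\newblock arXiv:2510.10615.

\bibitem{DYZ1}
H.~Dong, Z.~Yang, and H.~Zhu.
\newblock Gradient estimates for the conductivity problem with imperfect bonding interfaces.
\newblock arXiv:2409.05652.

\bibitem{DYZ2}
H.~Dong, Z.~Yang, and H.~Zhu.
\newblock The conductivity problem with imperfect bonding interfaces and finite internal conductivities.
\newblock arXiv:2610.05708.

\bibitem{Evans}
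L.~C. Evans.
\newblock {\em Partial differential equations}.
\newblock American Mathematical Society, Providence, RI, second edition, 2010.

\bibitem{FJKL}
S.~Fukushima, Y.-G. Ji, H.~Kang, and X.~Li.
\newblock Finiteness of the stress in presence of closely located inclusions with imperfect bonding.
\newblock arXiv version, April 2024.

\bibitem{LW}
Y.~Y. Li and B.~Weinkove.
\newblock Composite media, almost touching disks and the maximum principle.
\newblock arXiv:2507.02077.

\bibitem{McLean}
W.~McLean.
\newblock {\em Strongly elliptic systems and boundary integral equations}.
\newblock Cambridge University Press, Cambridge, 2000.

\bibitem{TR}
S.~Torquato and M.~Rintoul.
\newblock Effect of the interface on the properties of composite media.
\newblock {\em Phys. Rev. Lett.}, 75(22):4067, 1995.

\bibitem{Yun}
K.~Yun.
\newblock Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape.
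\newblock {\em SIAM J. Appl. Math.}, 67(3):714--730, 2007.

\end{thebibliography}

\end{document}
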